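\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Exact ground states and capacity of multitasking associative networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Hebbian network whose $P$ patterns of length $N$ have a fraction $d$ of blank entries. Its parallel retrieval is usually described, at low storage, by the hierarchical ansatz $m_k=(1-d)d^{k-1}$. Using an identity for three coupled copies of the patterns, we prove that this is the only optimal profile, up to symmetry, for every $d\le 1/2$ and every $P$. For $d<1/2$ the result extends to an extensive load $P=\alpha N$, where all ground states have hierarchical overlaps up to an error of order $\sqrt{\alpha}$. From polylogarithmic to small linear loads, the number of levels of the hierarchy recalled without a single wrong spin is $\log(N/P)/[2\log(1/d)]+O(\log\log N)$. For $1\ll P\ll N$ we also classify the larger dilutions. If $1/2<d<2/3$, ground states retrieve unboundedly many patterns, none of them perfectly. If $d\ge2/3$, no overlap is macroscopic at any noise level, and the free energy is explicit.
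\end{abstract}

\maketitle

An associative memory is more useful if it can hold several items at once. The Hopfield network \cite{hopfield,ags} spends all of its neurons on one item. Agliari, Barra, Galluzzi, Guerra and Moauro \cite{source} found a simple remedy: cutting a fraction $d$ of the links of the underlying restricted Boltzmann machine leaves blanks in the patterns, and the neurons ignored by one pattern can serve a second, then a third, and so on. For $P\lesssim\log N$ patterns they proposed the resulting hierarchical state as the noiseless equilibrium, and found that it is locally stable up to a dilution close to $1/2$.

Two questions have remained. The first is whether this state really is the ground state. Its optimality has been supported by stability analysis, simulations and comparison with selected competitors \cite{source,immune,noise,dyn}, and it still enters recent work as an ansatz \cite{learning,beg}. We know of no proof that excludes all other mixtures. The margin is small: at $d=1/2$ and large $P$, the hierarchical state has energy $-1/6$ per spin and the symmetric mixture has $-1/(2\pi)$. The second question is what happens at larger loads. An extension to $P\sim N^\gamma$, $\gamma<1$, is suggested in a footnote of Ref.~\cite{noise}, but the theories of parallel retrieval at medium and high load take $d\to1$ as $N$ grows \cite{medium,saturation,scalefree,dyn,beg}.

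The aim of this paper is to answer both questions rigorously at fixed dilution. We identify the ground state, carry it from logarithmic to linear load, count the patterns that it recalls without error, and locate the two dilutions at which perfect retrieval and then all retrieval are lost.

To be precise, let $\sigma_i=\pm1$, $i=1,\dots,N$, fix $d\in(0,1)$ and put $p=1-d$. The entries $\xi_i^\mu$, $\mu=1,\dots,P$, are independent, equal to $0$ with probability $d$ and to $\pm1$ with probability $p/2$ each. We write $\xi_i=(\xi_i^1,\dots,\xi_i^P)$, and $\xi$ for a generic vector with this law. The Mattis magnetizations, the Hamiltonian and the partition function are
\be
m(\sigma)=\frac1N\sum_i\xi_i\sigma_i\in\mathbb R^P,\qquad
H(\sigma)=-\frac N2|m(\sigma)|^2,\qquad
\mathcal Z=\sum_\sigma e^{-\beta H(\sigma)},
\ee
where $|\cdot|$ is the Euclidean norm. This is the associative network of Ref.~\cite{source}.

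A site has \emph{level} $k$ if its first nonblank entry is $\xi_i^k$. The hierarchical state sets $\sigma_i=\xi_i^k$ on the sites of level $k$, and its mean overlaps are
\be
m_k^*=p\,d^{k-1},\qquad k=1,\dots,P.
\ee
Let $\M$ be the set of all signed permutations of $m^*$. The \emph{depth} $D(\sigma)$ is the largest $K\le P$ such that, after some permutation and change of signs of the patterns, $\sigma$ agrees with the hierarchical state on every site of level at most $K$.

Throughout, $P=P(N)\le N$ and
\be
\varepsilon=\sqrt{(P+\log^2N)/N}.
\ee
The letters $c,C$ denote positive constants that may change from line to line and depend only on $d$ (and on $\beta$ in Theorem~\ref{t3}). ``With high probability'' (w.h.p.) means with probability tending to one as $N\to\infty$.

We now describe the regimes. At low dilution the ansatz is exact, and it tolerates an extensive load.

\begin{theorem}\label{t1}
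Let $d\le1/2$. W.h.p.,
\be\label{energy}
\Big|\frac1N\min_\sigma H(\sigma)+\frac{(1-d)(1-d^{2P})}{2(1+d)}\Big|\le C\varepsilon .
\ee
If $d<1/2$, then w.h.p., for all $\delta\ge0$, every $\sigma$ with $H(\sigma)\le\min H+\delta N$ satisfies
\be\label{close}
\dist(m(\sigma),\M)\le C(\varepsilon+\sqrt\delta).
\ee
If $d=1/2$ and $P/N\to0$, the largest value of $\dist(m(\sigma),\M)$ over ground states tends to zero in probability.
\end{theorem}

Thus, for $d<1/2$ and $P=\alpha N$, the largest $\log(1/\alpha)/[2\log(1/d)]-O(1)$ overlaps of every ground state are within any prescribed relative error of their hierarchical values. The configurations lying more than $N/\beta$ above the minimum have total Gibbs weight at most $(2/e)^N$, so Eq.~(\ref{close}) with $\delta=1/\beta$ also describes the equilibrium at low noise. The next statement concerns the individual spins.

\begin{theorem}\label{t2}
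Let $d<1/2$. If $1\le K\le P$ and $d^{2K}\ge CK\varepsilon^2\log N$, then w.h.p.\ every ground state has $D(\sigma)\ge K$. Moreover, there is $\alpha_0>0$ such that, for $\log^3N\le P\le\alpha_0N$, w.h.p.\ every ground state satisfies
\be\label{depth}
-C\log\log N\le D(\sigma)-\frac{\log(N/P)}{2\log(1/d)}\le C .
\ee
\end{theorem}

In particular, any fixed number $K$ of levels is recalled without error up to a load $P=c_KN/\log N$. At larger dilution there are two more phases. Let $m_{(1)}\ge m_{(2)}\ge\dots$ be the ordered values of the $|m_\mu|$.

\begin{theorem}\label{t3}
Let $P\to\infty$ and $P/N\to0$. Let $\sigma$ be drawn from the Gibbs measure at a fixed $\beta\in(0,\infty)$, or be any ground state if $\beta=\infty$.

(a) If $d<2/3$ and $\beta p>1$, then $m_{(1)}\ge c$ w.h.p. In all other cases $m_{(1)}\to0$ in probability.

(b) If $d\ge2/3$, then in probability $\min H/N\to-p/\pi$ and, for $\beta<\infty$ and $Z$ a standard Gaussian,
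\be\label{free}
\frac1N\log\mathcal Z\to\max_{r\ge0}\Big[\E\log2\cosh(\beta r\sqrt p\,Z)-\frac{\beta r^2}2\Big].
\ee

(c) Let $1/2<d<2/3$ and $\beta=\infty$. Then $m_{(1)}\le p-c$ w.h.p. For every $k$ there is $c_k>0$ such that $m_{(k)}\ge c_k$ w.h.p., and for every $\eta>0$ there is $k$ such that $\sum_{j>k}m_{(j)}^2\le\eta$ w.h.p. The energy per spin tends to $-W/2$, where $\max\{p/(1+d),2p/\pi\}<W\le2p/3$.
\end{theorem}

A perfectly retrieved pattern has overlap $p$, so part (c) shows that the threshold $1/2$ of Theorem~\ref{t1} cannot be raised.

Before turning to the proofs, we separate these results from earlier ones. The hierarchical state, its energy and its local stability condition $1-2d+d^P>0$ are from Refs.~\cite{source,noise}. Bartolucci and Annibale \cite{dyn} found the value $2/3$ as the local stability threshold of the symmetric mixture, at fixed $P$ and near the critical noise; a fourth-moment criterion of this kind goes back to Ref.~\cite{ags}. Theorem~\ref{t3} shows that the same value governs the global equilibrium throughout the ordered phase. For undiluted patterns, concentration near the pure states is classical \cite{bgp}, and so is the scale $N/\log N$ for exact recall of one pattern \cite{mceliece}. There the optimal overlap vector is evident, whereas here finding it is the main difficulty.

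Our main tool adapts Kalai's Fourier proof of Arrow's theorem \cite{kalai}, which is the case $d=0$ of Lemma~\ref{l1}. The new ingredient is a coupling that allows blanks and remains sharp. Lemma~\ref{l2} is in the spirit of the quantitative Arrow theorems \cite{arrow}. We also use the classical bound on Gini's mean difference \cite{plackett} and Haagerup's integral method \cite{haagerup}. The latter was applied to variables with an atom at zero in Ref.~\cite{ht}, to bound the first moment from below; we need the opposite direction.

We begin by reducing the problem to a deterministic one. For $x\in\mathbb R^P$ let
\be
G_N(x)=\frac2N\sum_i|x\cdot\xi_i|-|x|^2,\qquad G(x)=2\E|x\cdot\xi|-|x|^2,\qquad W_P=\max G .
\ee
Optimizing over the length of $x$ gives $W_P=\max_{|x|=1}(\E|x\cdot\xi|)^2\le p$. Since $G_N(x)=\max_\sigma[\,|m(\sigma)|^2-|x-m(\sigma)|^2]$, we have
\be\label{dual}
|m(\sigma)|^2\le G_N(m(\sigma)),\qquad \max_\sigma|m(\sigma)|^2=\max G_N .
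\ee
A \emph{rule} is an odd function $f$ on $\{0,\pm1\}^P$ that takes the values $\pm1$ away from the origin. Put $m(f)=\E[\xi f(\xi)]$. The rule $f^*$ that returns the first nonblank entry has $m(f^*)=m^*$. Let $f_x$ be the rule equal to the sign of $x\cdot\xi$ when $x\cdot\xi\ne0$, and to $f^*$ otherwise. Then
\be\label{split}
G(x)=|m(f_x)|^2-|x-m(f_x)|^2,
\ee
while $G(m(f))\ge|m(f)|^2$ for every rule. Hence $W_P=\max_f|m(f)|^2$.

For $d\le1/2$ we couple three copies $\xi,\xi',\xi''$. Independently for each $\mu$, the triple of $\mu$th entries is
\be\label{coupling}
\begin{array}{ll}
(0,0,0)&\text{with probability } d^2,\\
\text{each of the six permutations of }(1,-1,0)&\text{with probability } dp/2,\\
\text{each of the six nonconstant elements of }\{\pm1\}^3\quad&\text{with probability } q=p(1-2d)/6 .
\end{array}
\ee
These weights add up to one, and they are nonnegative exactly when $d\le1/2$. The law is exchangeable and invariant under a global change of sign. Each entry is blank with probability $d^2+dp=d$, so each copy has the law of $\xi$.

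Consider one coordinate. Both $\xi$ and $\xi'$ are blank with probability $d^2$, so their blanks are independent. Also $\E[\xi';\xi=1]=-dp/2-q=-\lambda p/2$, where $\lambda=(1+d)/3$. By sign symmetry,
\[
\E[\xi'\,|\,\xi]=-\lambda\xi,\qquad \E[\xi'^2-p\,|\,\xi]=0 .
\]
The functions $1$, $\xi/\sqrt p$ and $(\xi^2-p)/\sqrt{pd}$ form an orthonormal basis for one coordinate. Expanding any function $g$ of all the coordinates in the product basis, we obtain
\be\label{kernel}
\E[g(\xi)g(-\xi')]=\sum_{A\subseteq\{1,\dots,P\}}\lambda^{|A|}\hat g(A)^2,\qquad
\hat g(A)=\E\Big[g(\xi)\prod_{\mu\in A}\frac{\xi^\mu}{\sqrt p}\Big].
\ee

\begin{lemma}\label{l1}
Let $d\le1/2$, let $f$ be a rule, and put $\kappa(f)=\PP[f(\xi)=f(\xi')=f(\xi'')=1]$. Then
\be\label{identity}
\frac{1+d}{1-d}\,|m(f)|^2=1-d^{2P}-8\kappa(f)-3\sum_{|A|\ge3}\lambda^{|A|}\hat f(A)^2 .
\ee
\end{lemma}

\begin{proof}
Let $F=f(\xi)+f(\xi')+f(\xi'')$. If one of the three vectors is zero, the other two are opposite and $F=0$. By inclusion and exclusion this has probability $3d^P-2d^{2P}$. Otherwise $F^2$ is $1$ or $9$, and it is $9$ with probability $2\kappa(f)$. Therefore
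\[
\E F^2=1-3d^P+2d^{2P}+16\kappa(f).
\]
On the other hand, $f$ is odd, so Eq.~(\ref{kernel}) gives
\[
\E F^2=3(1-d^P)-6\sum_A\lambda^{|A|}\hat f(A)^2 .
\]
Sets of even size do not contribute, and singletons contribute $\lambda|m(f)|^2/p$ to the sum. Equating the two expressions proves the lemma.
\end{proof}

Both corrections in Eq.~(\ref{identity}) lower $|m(f)|^2$, and $|m^*|^2=p(1-d^{2P})/(1+d)$. Hence $W_P=|m^*|^2$, and $G=W_P$ on $\M$. Equivalently, we have the sharp Khinchin-type inequality
\be\label{khinchin}
\E|x\cdot\xi|\le\sqrt{\frac{(1-d)(1-d^{2P})}{1+d}}\;|x|\qquad(d\le1/2).
\ee

To study near-maximizers uniformly in $P$ we need a standard compactness device. Since $G$ is invariant under signed permutations, we may take $x$ \emph{sorted}, $x_1\ge x_2\ge\dots\ge0$, and pad it with zeros. Every bounded sequence of sorted vectors $x^{(n)}$ has a subsequence along which $x_k^{(n)}\to u_k$ for all $k$ and $|x^{(n)}|^2\to|u|^2+\gamma^2$, with $\gamma\ge0$. We call $(u,\gamma)$ its \emph{profile}. Along this subsequence, in distribution,
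\be\label{profile}
x^{(n)}\cdot\xi\ \Rightarrow\ S=\sum_ku_k\xi^k+\gamma\sqrt p\,Z,
\ee
with $Z$ an independent standard Gaussian. Indeed, if $L_n\to\infty$ slowly enough, the first $L_n$ coordinates converge to $u$ in $\ell^2$. The others are $O(L_n^{-1/2})$, so Lindeberg's theorem applies to them. The same argument applies to the triples (\ref{coupling}), with a Gaussian vector having the covariance of one triple. Second moments are bounded, so $G(x^{(n)})\to G(u,\gamma):=2\E|S|-|u|^2-\gamma^2$. Every sorted $u\in\ell^2$ and every $\gamma\ge0$ arise in this way, and $\gamma=0$ means convergence in $\ell^2$.

\begin{lemma}\label{l2}
If $d<1/2$, then $W_P-G(x)\ge c\,\dist(x,\M)^2$ for all $P$ and all $x\in\mathbb R^P$.
\end{lemma}

\begin{proof}
Take $x$ sorted. Put $T=\sum_{\mu>1}x_\mu\xi^\mu$, define $T'$ and $T''$ likewise, and let $a=a(x)=\PP(T>x_1)$. The first two steps show that
\be\label{linear}
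\kappa(f_x)\ge c\,a(x).
\ee

\emph{Step 1: small $a$.} Suppose the first triple is $(-1,1,1)$. Then $f_x=1$ on all three copies exactly when $T>x_1$, $T'\ge-x_1$ and $T''\ge-x_1$. With $g$ the indicator of $T>x_1$, a union bound gives
\[
\kappa(f_x)\ge q\,\big(a-2\E[g(\xi)g(-\xi')]\big).
\]
Since $g(\xi)g(-\xi)=0$, the odd and even parts of $g$ both have squared norm $a/2$. By Eq.~(\ref{kernel}) and Bessel's inequality, $\E[g(\xi)g(-\xi')]\le a^2+\lambda a/2+\lambda^2(a/2-a^2)$. Thus
\[
\kappa(f_x)\ge qa\,[\,1-\lambda-\lambda^2-2(1-\lambda^2)a\,].
\]
The bracket decreases with $a$. At $a=p/4=(2-3\lambda)/4$ it equals $\lambda(1-3\lambda^2)/2>0$. So Eq.~(\ref{linear}) holds whenever $a\le p/4+\eta$, for some $\eta=\eta(d)>0$.

\emph{Step 2: large $a$.} If Eq.~(\ref{linear}) failed, there would be sorted unit vectors $x^{(n)}$ with $a>p/4+\eta$ and $\kappa\to0$. Pass to a profile $(u,\gamma)$. The limiting triple $(S,S',S'')$ gives no mass to the open positive octant. The covariance of one triple has eigenvalues $p(1+\lambda)$ and $p(1-2\lambda)$, which are positive because $d<1/2$. A Gaussian part would therefore give full support, so $\gamma=0$.

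Suppose $u_1<\sum_{k>1}u_k$, and take the least $L$ with $u_2+\dots+u_L>u_1$. Then $L\ge3$, and the three numbers $u_1$, $u_2+\dots+u_{L-1}$, $u_L$ satisfy the strict triangle inequalities. Give these three groups of coordinates the triples $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$, respectively. This event has positive probability and makes all three partial sums positive. The remaining sums are arbitrarily small with positive probability: make finitely many further triples blank, and apply Chebyshev's inequality to the rest. The octant would then have positive mass. Hence $u_1\ge\sum_{k>1}u_k$.

If $u_2<u_1$, the limiting variable $T$ can reach $u_1$ only when $\xi^2=\xi^3=1$, so $\limsup a\le p^2/4$. If $u_2=u_1$, then $u_3=0$, and $R=\sum_{\mu>2}x^{(n)}_\mu\xi^\mu$ tends to zero in $L^2$. Outside an event of vanishing probability, $T>x_1^{(n)}$ then requires $\xi^2=1$ and $R>0$, so $\limsup a\le p/4$. Both cases contradict $a>p/4+\eta$. This proves Eq.~(\ref{linear}).

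\emph{Step 3: all levels.} Let $\Delta=W_P-|m(f_x)|^2$ and $a_k=a(x_k,\dots,x_P)$. The first $k-1$ triples are blank with probability $d^{2(k-1)}$. On this event apply Eq.~(\ref{linear}) to $(x_k,\dots,x_P)$. Together with Lemma~\ref{l1}, this gives $\Delta\ge c\,\kappa(f_x)\ge c\,d^{2k}a_k$.

Given that $\xi$ has level $k$, the rules $f_x$ and $f^*$ differ with probability $a_k$. Under the same conditioning $\E(v\cdot\xi)^4\le3$ for every unit vector $v$, because the signs are independent given the blanks. H\"older's inequality yields
\[
|m(f_x)-m^*|\le C\sum_kd^ka_k^{3/4}\le C\sum_kd^k\min\{1,\Delta d^{-2k}\}^{3/4}\le C\sqrt\Delta .
\]
The last step splits the sum at $d^k=\sqrt\Delta$ into two geometric series. Finally, by Eq.~(\ref{split}),
$|x-m^*|^2\le2|x-m(f_x)|^2+C\Delta\le C\,[W_P-G(x)]$.
\end{proof}

At $d=1/2$ we have $q=0$, and uniqueness needs a separate argument. If $Y,Y'$ are independent with the same quantile function $Q$, then
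\be\label{gini}
\E|Y-Y'|=2\int_0^1Q(s)(2s-1)\,ds\le\sqrt{\tfrac43\operatorname{Var}Y},
\ee
by the Cauchy--Schwarz inequality. At $d=1/2$, the variable $x\cdot\xi$ has the law of $(Y-Y')/2$, where $Y=\sum_kx_k\tau_k$ and the $\tau_k$ are independent fair signs. For a profile the same holds with $Y=\sum_ku_k\tau_k+\gamma Z$. In both cases
\[
G=\frac13-\int_0^1[Q(s)-(2s-1)]^2ds .
\]
In dimension $P$, the function $Q$ is constant on the $2^P$ dyadic intervals. The unique best such function is the quantile function of $\sum_{k\le P}2^{-k}\tau_k$. Among profiles, the optimum requires $Y$ to be uniform on $[-1,1]$, which is the law of $\sum_{k\ge1}2^{-k}\tau_k$. The law of $Y$ determines $(u,\gamma)$: the first positive zero of its characteristic function $e^{-\gamma^2t^2/2}\prod_k\cos(u_kt)$ gives $u_1$, and one divides by that factor and repeats. So the only sorted maximizer is $m^*$ in each dimension, and the only optimal profile is $u_k=2^{-k}$, $\gamma=0$.

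We can now return to the finite network.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $X=G_N-G$. We have $\big||x\cdot\xi|-|y\cdot\xi|\big|\le|(x-y)\cdot\xi|$, so $X(x)-X(y)$ has sub-Gaussian norm at most $C|x-y|/\sqrt N$. A ball of radius $r$ in $\mathbb R^P$ has entropy integral at most $Cr\sqrt P$. The tail form of Dudley's inequality (Ref.~\cite{vershynin}, Theorem 8.1.6) therefore gives, for fixed $z$, $r$, $t$ and with probability at least $1-2e^{-t}$,
\be\label{dudley}
\sup_{|x-z|\le r}|X(x)-X(z)|\le Cr\sqrt{(P+t)/N}.
\ee
Take $z=0$, $r=1$, $t=\log^2N$. As $X$ is positively homogeneous, w.h.p.\ $|X(x)|\le C\varepsilon|x|$ for all $x$. By Eq.~(\ref{dual}), for any $d\in(0,1)$, w.h.p.\ every ground state satisfies
\be\label{rough}
\big||m(\sigma)|^2-W_P\big|\le C\varepsilon,\qquad G(m(\sigma))\ge W_P-C\varepsilon .
\ee
With Lemma~\ref{l1} this proves Eq.~(\ref{energy}). It also proves the claim at $d=1/2$: pass to a subsequence on which $P$ is constant or tends to infinity, and use compactness and the uniqueness just shown.

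Now let $d<1/2$. Keeping only the $\lceil\log N/\log(1/d)\rceil$ largest entries moves a point of $\M$ by at most $1/N$, and there are at most $e^{C\log^2N}$ such truncated points. Apply Eq.~(\ref{dudley}) to each of them, with $r=2^{-j}$, $0\le j\le\log_2N$, and with $t$ a large multiple of $\log^2N$. For distances above one, use $|X(x)|\le C\varepsilon|x|$. It follows that w.h.p.
\[
|X(x)-X(z)|\le C\varepsilon\,(|x-z|+1/N)\qquad\text{for all }x\in\mathbb R^P,\ z\in\M .
\]
Let $m=m(\sigma)$, and let $z\in\M$ be a nearest point, at distance $\rho$. By Eq.~(\ref{dual}), $G_N(z)-G_N(m)\le2\delta$. Lemma~\ref{l2} then gives
\[
c\rho^2\le G(z)-G(m)\le2\delta+C\varepsilon(\rho+1/N),
\]
which implies Eq.~(\ref{close}).
\end{proof}

Closeness of the overlaps does not by itself fix the spins, because a ground state depends on the entries at every site and could adapt to them. A cavity argument controls this dependence.

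\begin{proof}[Proof of Theorem~\ref{t2}]
\emph{Lower bound.} By Theorem~\ref{t1}, w.h.p.\ every ground state has $m(\sigma)=z+y$ with $z\in\M$ and $|y|\le C_0\varepsilon$. We label the patterns according to $z$, and bound the probability of an error at a level $k\le K$.

Fix $k$, a site $i$, and the positions and signs of the $k$ largest entries of $z$. There are at most $(2P)^k$ such lists, and by symmetry we may assume $z_\mu=m^*_\mu$ for $\mu\le k$. Let $\M_k$ be the set of points of $\M$ with this property, and define
\[
\Psi(\zeta)=\max_{z\in\M_k,\ |y|\le C_0\varepsilon}\Big[\sum_{j\ne i}|(z+y)\cdot\xi_j|-\frac N2|z+y|^2+y\cdot\zeta\Big].
\]
This function is convex, $C_0\varepsilon$-Lipschitz, and independent of $\xi_i$. If $i$ has level $k$ and $s=\xi_i^k$, then for every $z\in\M_k$,
\[
s\,z\cdot\xi_i\ge pd^{k-1}-d^k=(1-2d)d^{k-1}=:\omega_k .
\]
Evaluating $G_N$ at a maximizer of $\Psi(s\xi_i)$ gives $\frac N2\max G_N\ge\Psi(s\xi_i)+\omega_k$. If a ground state with this list has $\sigma_i=-s$, then also
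\[
\frac N2\max G_N=\sum_j\sigma_j\,m(\sigma)\cdot\xi_j-\frac N2|m(\sigma)|^2\le\Psi(-s\xi_i)-\omega_k .
\]
An error therefore forces $|\Psi(\xi_i)-\Psi(-\xi_i)|\ge2\omega_k$.

Talagrand's inequality \cite{talagrand} states that a convex $L$-Lipschitz function of independent variables in $[-1,1]$ differs from its median by $t$ or more with probability at most $4e^{-t^2/(16L^2)}$. Given the other sites, $\Psi(\xi_i)$ and $\Psi(-\xi_i)$ have the same law. The event above thus has probability at most $8\exp(-cd^{2k}/\varepsilon^2)$. The sum over levels, sites and lists is at most $8KN(2P)^K\exp(-cd^{2K}/\varepsilon^2)$, which tends to zero under the stated condition. When $P\ge\log^3N$ we have $\varepsilon^2\le2P/N$, and the lower bound in Eq.~(\ref{depth}) follows.

\emph{Upper bound.} Put $\alpha=P/N$. Let $\theta$ be a small constant chosen below, and assume $\alpha\le\alpha_0=\theta^2$. Let $K$ be the least integer with $b:=d^{K-1}\le\theta\sqrt\alpha$. Then $K=O(\log N)$, so $K\le P/2$, and $Nb\ge d\theta P$. Fix a signed labeling of the first $K$ patterns. Let $A$ be the set of sites of level less than $K$, let $B$ be its complement, and let $B_1\subseteq B$ be the set of sites of level $K$. A configuration of depth at least $K$ for this labeling has
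\[
m(\sigma)=h+m_B(\sigma),\qquad h=\frac1N\sum_{i\in A}f^*(\xi_i)\,\xi_i,\qquad m_B(\sigma)=\frac1N\sum_{i\in B}\sigma_i\xi_i .
\]
By the Paley--Zygmund inequality and symmetry, $\PP(v\cdot\xi\le-c|v|)\ge c$ for every vector $v$ in any dimension. Each of the following four statements fails with probability at most $e^{-c(\theta)P}$, and the constants displayed in them do not depend on $\theta$.

(i) $|B|\le2Nb\le N/2$ and $|B_1|\ge pNb/2$. These are binomial estimates.

(ii) $|h_K|\le\theta\sqrt\alpha$ and $\sum_{\mu>K}h_\mu^2\ge c\alpha$. Given the first $K-1$ patterns, the $h_\mu$ with $\mu\ge K$ are independent. The first bound is Hoeffding's inequality. The second holds because each $|h_\mu|$ exceeds $c/\sqrt N$ with probability at least $c$.

(iii) At least $cNb$ sites $i\in B_1$ have $\xi_i^K\sum_{\mu>K}\xi_i^\mu h_\mu\le-c_1\sqrt\alpha$. Given the first $K$ patterns and all entries on $A$, these events are independent, and by (ii) each has probability at least $c$.

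(iv) $|m_B(\sigma)|^2\le Cb(b+\alpha)$ for all $\sigma$. Given the first $K-1$ patterns, the matrix $(\xi_i^\mu)_{i\in B,\mu\ge K}$ has independent, centered, bounded entries. Its operator norm is at most $C(\sqrt{|B|}+\sqrt P)$ with probability at least $1-2e^{-P}$ (Ref.~\cite{vershynin}, Theorem 4.4.5).

There are $e^{O(\log^2N)}$ labelings and $P\ge\log^3N$, so w.h.p.\ (i)--(iv) hold for all of them. Suppose $D(\sigma)\ge K$ and $\theta\le c_1/2$. The sites in (iii) have $\sigma_i\,\xi_i\cdot h\le-c_1\sqrt\alpha/2$. Flipping them gives a configuration $\sigma'$ with
\[
|m(\sigma')|^2-|m(\sigma)|^2\ge2h\cdot[m_B(\sigma')-m_B(\sigma)]-|m_B(\sigma)|^2\ge(c-2C\theta)\,b\sqrt\alpha .
\]
For small $\theta$ this is positive, so $\sigma$ is not a ground state. Since $K\le\log(1/\alpha)/[2\log(1/d)]+C$, the upper bound follows.
\end{proof}

It remains to treat larger dilutions and fast noise. The question there is whether the energy is carried by macroscopic overlaps $u_k$ or by the Gaussian part $\gamma$, which collects many vanishing overlaps.

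\begin{proof}[Proof of Theorem~\ref{t3}]
\emph{Reduction to profiles.} Let $\ell_\beta(y)=\beta^{-1}\log\cosh\beta y$ and $\ell_\infty(y)=|y|$. Define $G^\beta$ and $G^\beta_N$ like $G$ and $G_N$, with $\ell_\beta$ in place of the absolute value of the field. For $\beta<\infty$, a Gaussian integration gives
\[
\mathcal Z=2^N\int e^{\beta NG^\beta_N(x)/2}\,(\beta N/2\pi)^{P/2}\,dx .
\]
The normalized integrand is the law of $m(\sigma)$ plus an independent Gaussian vector of mean squared norm $P/(\beta N)\to0$. Since $\ell_\beta$ is $1$-Lipschitz, Eq.~(\ref{dudley}) also holds for $G_N^\beta-G^\beta$, and $G^\beta$ is Lipschitz on bounded sets uniformly in $P$. W.h.p.\ $G_N^\beta(x)\le G_N(x)\le3|x|-|x|^2$, so the region $|x|>6$ is negligible. A ball of any fixed radius has mass $e^{o(N)}$ for the measure $(\beta N/2\pi)^{P/2}dx$, because $P=o(N)$. Laplace's method thus gives, in probability,
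\[
\frac1N\log\mathcal Z\to\log2+\frac\beta2W^\beta,\qquad G^\beta(m(\sigma))\to W^\beta,
\]
where $W^\beta$ is the increasing limit of $\max_{\mathbb R^P}G^\beta$. For ground states the second statement is Eq.~(\ref{rough}), which also gives the energy $-W^\infty/2$.

By Eq.~(\ref{profile}), $W^\beta$ is the maximum of $G^\beta$ over profiles, and every sorted sequence with $G^\beta\to W^\beta$ has a subsequence with an optimal profile. If one of the claims on the overlaps failed, we could extract such a sequence violating it. It therefore suffices to prove the corresponding property of all optimal profiles: $u_1>0$ or $u=0$ in (a), and $u_1<p$, all $u_k>0$ and $\gamma=0$ in (c).

Let $\varphi(t)=d+p\cos t$. The variable $S$ has characteristic function $\phi_S(t)=e^{-p\gamma^2t^2/2}\prod_k\varphi(u_kt)$. Integrating the formula $\tanh y=\int_0^\infty\sin(ty)/\sinh(\pi t/2)\,dt$ gives
\be\label{levy}
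\E\,\ell_\beta(S)=\int_0^\infty[1-\phi_S(t)]\,\nu_\beta(t)\,dt,\qquad
\nu_\beta(t)=\frac1{\beta t\sinh(\pi t/2\beta)},\qquad \nu_\infty(t)=\frac2{\pi t^2}.
\ee

\emph{The range $d\ge2/3$.} The function $t-3\sin t/(2+\cos t)$ has derivative $(1-\cos t)^2/(2+\cos t)^2$, so it is positive for $t>0$. Since $\varphi(t)\ge(2+\cos t)/3$, we get $-\varphi'(t)/\varphi(t)<pt$, and hence $\varphi(t)>e^{-pt^2/2}$ for $t>0$. By Eq.~(\ref{levy}), at fixed $|u|^2+\gamma^2$ the profile with $u=0$ is strictly best. This proves Eq.~(\ref{free}), the value $W^\infty=2p/\pi$, and part (a) in this range.

\emph{The range $d<2/3$.} We claim that a profile with $\gamma>0$ and $\phi_S\ge0$ is never optimal. Lower $\gamma^2$ by $s^2$ and insert a new coordinate $s$. This preserves $|u|^2+\gamma^2$ and multiplies $\phi_S(t)$ by
\[
\varphi(st)\,e^{ps^2t^2/2}=1-\frac{p(3p-1)}{24}s^4t^4+O\big(s^6t^6e^{ps^2t^2/2}\big),
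\]
uniformly in $t$. For small $s$ the Gaussian factor in $\phi_S$ makes the remainder integrable. So $G^\beta$ changes by
\[
\frac{p(3p-1)}{12}\,s^4\int_0^\infty t^4\phi_S(t)\nu_\beta(t)\,dt+O(s^6),
\]
which is positive because $p>1/3$. This proves the claim.

In particular, no profile $(0,\gamma)$ with $\gamma>0$ is optimal. If $\beta p>1$, then $G^\beta(0,\gamma)>0$ for small $\gamma>0$, so the zero profile is not optimal either, and $u_1>0$. If $\beta p\le1$, the inequality $\ell_\beta(y)<\beta y^2/2$ for $y\ne0$ shows that only the zero profile is optimal. This completes (a).

\emph{The range $1/2<d<2/3$ at $\beta=\infty$.} Write $W=W^\infty$ and let $(u,\gamma)$ be optimal. Now $\varphi>0$, so the claim forces $\gamma=0$ and also gives $W>2p/\pi$. If only finitely many $u_k$ were nonzero, $S$ would have an atom at zero. Inserting a small coordinate $s$ would then raise $G$ by at least $2ps\,\PP(S=0)-s^2>0$. Hence all $u_k$ are positive.

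For the infinite hierarchical profile, $\sum_{k>1}m_k^*=d>p=m_1^*$. So $f^*(\xi)\,m^*\cdot\xi$ is negative with positive probability, and $\E|m^*\cdot\xi|>|m^*|^2$. It follows that $W>p/(1+d)$.

Write $S=u_1\xi^1+T$, so that $\E|S|=d\,\E|T|+p\,\E\max\{u_1,|T|\}$. The left derivative of $G$ in $u_1$ is nonnegative at the optimum, which gives $u_1\le p\,\PP(|T|<u_1)$. If $u_1=p$, then $|T|<p$ almost surely, and
\[
W=p^2+d^2\,G\big((u_2,u_3,\dots)/d,\,0\big)\le p^2+d^2W .
\]
This contradicts $W>p/(1+d)$, so $u_1<p$.

Finally, for $d\ge1/2$ each entry is distributed as the difference of two independent Bernoulli variables with a mean $\vartheta$ satisfying $2\vartheta(1-\vartheta)=p$. Thus $x\cdot\xi$ has the law of $Y-Y'$ with $\operatorname{Var}Y=p|x|^2/2$, and Eq.~(\ref{gini}) gives $W\le2p/3$.
\end{proof}

We close with a remark on what limits multitasking. Requiring each level to contain at least one spin gives the cutoff $\log N/\log(1/d)$ of Ref.~\cite{source}. Theorem~\ref{t2} shows that cross-talk from the other patterns ends the hierarchy earlier, when the signal $d^k$ falls to about $\sqrt{P/N}$. Already at $P=\log^3N$ the true depth is asymptotically half of that cutoff. Our results concern equilibrium and say nothing about relaxation times. The constant of Lemma~\ref{l2} comes from compactness, so we give no numerical critical load, and we have not computed the optimal profile for $1/2<d<2/3$.

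To summarize, a three-copy identity turns the hierarchical ansatz into a theorem on the whole interval $d\le1/2$, and this threshold is sharp as $P$ grows. Below it, parallel retrieval survives in the ground state at a load proportional to $N$, with no need for extreme dilution, and the number of levels recalled without error is given by Eq.~(\ref{depth}). Above it, for $1\ll P\ll N$, the network retrieves many patterns imperfectly until $d=2/3$, where macroscopic retrieval ends at every noise level.

\end{document}
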